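\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ci}{\mathcal C}
\newcommand{\Fi}{\mathcal F}
\newcommand{\Mi}{\mathcal M}
\newcommand{\ov}{\overline}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\sig}{\sigma}
\newcommand{\lga}{\langle\gamma\rangle}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\begin{document}

\title{Monotone duality and convergence to equilibrium\\
for cooperative branching in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Started from a translation invariant law, the contact process converges to a
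mixture of the empty state and the upper invariant law. Sturm and Swart asked
for results of this kind for monotone systems that are not additive, such as
those with cooperative branching. We treat the sexual reproduction process of
Durrett and Gray on $\Z^2$, without assuming that any rate is small.

We prove that for each Bernoulli product initial law, and for all birth rates
with at most one exception, the process converges either to the empty state or
to the upper invariant law. For an arbitrary translation invariant initial
law, the law at a large time is close to a mixture of these two, for all birth
rates outside a set of vanishing measure. There is no stable third phase at
any birth rate.

The proofs read the monotone dual as a game. Discrepancies with the upper
invariant process create barriers that one player can use to steer the other.
\end{abstract}

\tableofcontents

\section{Introduction}

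This paper concerns the long-time behaviour of a particle system in which a
birth needs two parents. Such systems are monotone but not additive, and much
of the theory of the contact process does not apply to them.

For additive systems, an argument of Harris \cite{Har76} based on duality
shows under mild conditions that a translation invariant initial law is
attracted to a mixture of the empty state and the upper invariant law; see
\cite[Thm~III.5.18]{Lig85}. Gray \cite{Gra86} found a dual for general
attractive spin systems, and Sturm and Swart \cite{SS18} extended it to
monotonically representable processes. In \cite[Section~2.7]{SS18} they pose
the problem of carrying the convergence theorem over to systems with
cooperative branching. Latz and Swart \cite{LS23} have since proved such a
theorem for the \emph{dual} of a cooperative contact process. For the forward
process, there are results on $\Z$, including Durrett's recent complete
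convergence theorem for the $k$-creation process \cite{Dur26}. In higher
dimensions there is the block construction of Bezuidenhout and Gray
\cite{BG94}, which requires that a finite population can survive.

We consider the model of Durrett and Gray \cite{Dur86} on $\Z^2$, a
continuous-time relative of Toom's rule \cite{Too80}. Particles die at a
constant rate, and a site can become occupied only when its northern and
eastern neighbours both are. Finite populations always die out, and so do
product laws of low density. Yet the upper invariant law is nontrivial if the
death rate is small \cite{Dur86,Gra99}. Contour and renormalization methods
give detailed information when deaths are rare and the initial density is
high; see \cite{HT22} and its references. To our knowledge, it was not known
outside such regimes whether the process can settle in other phases. We show
the following.

\begin{itemize}
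\item[I] Each product initial law has a critical birth rate. Below it the
process converges to the empty state, and above it to the upper invariant law.
\item[II] From any translation invariant initial law, and for most birth
rates, the law at a large time is close to a mixture of these two.
\item[III] Any other ergodic invariant law is unstable. Every increase of the
birth rate sends it to the upper invariant law, and every decrease sends it to
the empty state.
\end{itemize}

We do not exclude unstable invariant laws, and this is the reason for the
exceptional rates in Points~I and~II. In this respect the results resemble the
theorem of H\"aggstr\"om and Pemantle \cite{HP00} on competing growth, which
also rests on comparing different parameter values.

The proofs describe the monotone dual as a game in which one player chooses
birth times and the other chooses parents. Games on random lattices appear,
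for example, in \cite{HMM19,GZ23}. Along a fixed sequence of parents, our game
is a one-dimensional contact process, which lets us borrow the path crossing
and edge speed arguments of \cite{Dur80,Gra86}. The new observation is that a
particle which is present in the upper invariant process, but missing from the
process at hand, creates a barrier for the first player. If such barriers are
dense, the second player can steer the game into a distant empty region. The
steering rule is the one from Blackwell's approachability theorem
\cite{Bla56}. For Point~I we also use Bourgain's sharp threshold theorem
\cite{Bou99}.

Section~\ref{S:main} states the results and some open problems, and
Section~\ref{S:proofs} contains the proofs. The appendix states the general
theorems that we quote.

\section{Main results}\label{S:main}

\subsection{The model}

Let $e_1,e_2$ be the unit vectors of $\Z^2$. For $i\in\Z^2$, let $b_i$ and
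$d_i$ be the maps on $\{0,1\}^{\Z^2}$ that change only the coordinate $i$,
with
\[
b_i(x)(i):=x(i)\vee\big(x(i+e_1)\wedge x(i+e_2)\big),\qquad d_i(x)(i):=0.
\]
For $\beta\in(0,1)$, let $(P^\beta_t)_{t\geq0}$ be the semigroup with
generator
\begin{equation}
G_\beta f(x):=\beta\sum_i\big(f(b_i(x))-f(x)\big)
+(1-\beta)\sum_i\big(f(d_i(x))-f(x)\big).
\end{equation}
Up to a change of time unit, this covers all positive birth and death rates.

We construct all these processes together. Each site carries an independent
rate one Poisson set of \emph{events} in $\R$, and each event has an
independent uniform mark in $[0,1]$. For the parameter $\beta$, an event is a
\emph{birth} if its mark is at most $\beta$, and a \emph{death} otherwise. A
\emph{solution} for $\beta$ is a right-continuous process, indexed by $\R$ or
by a half-line $[T,\infty)$, that evolves by applying $b_i$ at the births and
$d_i$ at the deaths of site $i$.

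There is a maximal solution $\ov X^\beta$ indexed by $\R$, obtained by
starting with all sites occupied at a time $T\to-\infty$. The law
$\ov\nu_\beta$ of $\ov X^\beta_0$ is the \emph{upper invariant law}. Being a
factor of independent variables, it is ergodic under translations. We write
$\underline0$ for the empty configuration and $\delta_0$ for its point mass.
The critical value $\beta_{\rm c}:=\inf\{\beta:\ov\nu_\beta\neq\delta_0\}$
lies in $(0,1)$ \cite{Dur86,Gra99}. Translation invariant laws are called
\emph{homogeneous}. Inequalities between laws refer to the stochastic order,
and $\Rightarrow$ denotes weak convergence.

\subsection{Product initial laws}

Let $\pi_p$ be the Bernoulli product law with density $p$.

\begin{theorem}[Convergence from product laws]\label{T:prod}
For each $p\in(0,1)$ there is a $\beta_*(p)\in[\beta_{\rm c},1]$ such that, as
$t\to\infty$,
\[
\pi_pP^\beta_t\Rightarrow\delta_0\quad\text{if }\beta<\beta_*(p),
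\qquad
\pi_pP^\beta_t\Rightarrow\ov\nu_\beta\quad\text{if }\beta>\beta_*(p).
\]
\end{theorem}

Unlike for the contact process, $\beta_*(p)$ cannot be replaced by
$\beta_{\rm c}$. If $p$ is small, then there are infinite north-east paths of
empty sites, and these force $\beta_*(p)=1$ \cite{Dur86}.

\subsection{Homogeneous initial laws}

Let $\Mi_\beta:=\{(1-a)\delta_0+a\ov\nu_\beta:0\leq a\leq1\}$, and let
${\rm dist}$ be a metric for weak convergence.

\begin{theorem}[Generic convergence to mixtures]\label{T:hom}
Let $\mu_n$ be homogeneous laws and let $t_n\to\infty$. Then there is a
subsequence along which, for all but countably many $\beta$, the laws
$\mu_nP^\beta_{t_n}$ converge to an element of $\Mi_\beta$. Consequently,
\begin{equation}\label{unif}
\lim_{t\to\infty}\ \sup_{\mu\ \rm homogeneous}\
\int_0^1{\rm dist}\big(\mu P^\beta_t,\Mi_\beta\big)\,{\rm d}\beta=0.
\end{equation}
\end{theorem}

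No mixing or correlation assumption is made on the initial laws.

\subsection{Invariant laws}

The next result has no exceptional parameter values.

\begin{theorem}[No stable third phase]\label{T:inv}
Let $\nu$ be a homogeneous invariant law for some $\beta\in(0,1)$.
\begin{enumerate}
\item If $\nu(\{\underline0\})=0$, then
$\nu P^{\beta'}_t\Rightarrow\ov\nu_{\beta'}$ for every $\beta'>\beta$.
\item If $\nu$ is singular with respect to $\ov\nu_\beta$, then
$\nu P^{\beta'}_t\Rightarrow\delta_0$ for every $\beta'<\beta$.
\end{enumerate}
\end{theorem}

Both parts apply if $\nu$ is ergodic under translations and differs from
$\delta_0$ and $\ov\nu_\beta$.

These theorems rest on a pathwise statement. Let $\beta_0<\beta'$. Solutions
$Z$ for $\beta_0$ and $X'$ for $\beta'$ together form a Feller process. Take a
homogeneous invariant law of this process under which $Z\leq X'$. By
Kolmogorov's extension theorem we can realize the stationary process for all
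times, jointly with the marked events, so that $(Z_T,X'_T)$ is independent of
the marked events after time $T$, for each $T$. The joint law is invariant
under shifts of space and time. We call this a \emph{stationary coupling}.

\begin{theorem}[Empty or maximal]\label{T:dich}
In every stationary coupling with $\beta_0<\beta'$, almost surely $Z\equiv0$
or $X'\equiv\ov X^{\beta'}$.
\end{theorem}

\subsection{Some open problems}

We expect that every homogeneous invariant law lies in $\Mi_\beta$. To prove
this by our method one would need Theorem~\ref{T:dich} with $\beta_0=\beta'$,
where the gap in (\ref{gap}) below closes. We also do not determine the
behaviour at $\beta=\beta_*(p)$, and we do not claim that the weights of the
mixtures in Theorem~\ref{T:hom} are independent of the subsequence.

Our proofs use that each site has only one pair of parents. Models with
several pairs, or with moving particles as in \cite[Section~3.5]{SS18}, need
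further ideas.

\section{Proofs}\label{S:proofs}

\subsection{Overview}

Section~\ref{S:game} introduces the game and its barriers.
Section~\ref{S:speed} compares the speed of the game at different parameter
values, and Section~\ref{S:steer} uses this to show that empty regions grow.
Theorems~\ref{T:dich}, \ref{T:inv} and~\ref{T:hom} are derived in
Section~\ref{S:stat}. Theorem~\ref{T:prod} also needs an extinction criterion
(Section~\ref{S:ext}) and a zero-one law (Section~\ref{S:sharp}), and is
proved last.

\subsection{The dual game}\label{S:game}

Fix $\beta$. A \emph{position} is a point of $\Z^2\times\R$, a space that we
equip with the product of counting measure and Lebesgue measure. We write
$X(i,t):=X_t(i)$. Let $\Ga_i(t)$ be the finite set of birth times $s\leq t$ at
$i$ for which $i$ has no death in $[s,t]$. Every solution indexed by $\R$
satisfies
\begin{equation}\label{rec}
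X(i,t)=\max_{s\in\Ga_i(t)}\ \min\big\{X(i+e_1,s),\,X(i+e_2,s)\big\},
\end{equation}
with $\max\emptyset:=0$. For a solution on $[T,\infty)$, this holds whenever
$i$ has a death in $(T,t]$.

Formula (\ref{rec}) describes a game that runs backwards in time. The first
player picks $s\in\Ga_i(t)$, the second picks a parent $i+e_l$, and the game
continues from $(i+e_l,s)$. The dual process of \cite{Gra86,SS18} records sets
of sites whose occupation suffices to occupy $(i,t)$. Each of these sets comes
from a strategy of the first player.

A \emph{path} of length $m$ is a sequence $\ga=(\ga_0,\ldots,\ga_m)$ of sites
with steps $e_1$ or $e_2$. We let $\lga$ be the number of steps $e_1$ minus
the number of steps $e_2$. A \emph{play} along $\ga$ is a sequence
$(t_0,\ldots,t_m)$ with $t_{k+1}\in\Ga_{\ga_k}(t_k)$, and its \emph{duration}
is $t_0-t_m$. It is an \emph{$X$-play} if
\[
X(\ga_k+e_l,t_{k+1})=1\qquad(0\leq k<m,\ l=1,2).
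\]
By (\ref{rec}), from a position occupied in $X$ there is an $X$-play along
every path.

Let $V_0\equiv1$, and define $V_{m+1}$ by the right-hand side of (\ref{rec})
with $V_m$ in place of $X$. Then $V_{m+1}\leq V_m$ and $\ov X^\beta\leq V_m$.
A play of length $m$ is \emph{safe} if
\begin{equation}\label{safe}
V_{m-k-1}(\ga_k+e_l,t_{k+1})=1\qquad(0\leq k<m,\ l=1,2).
\end{equation}
From a position with $V_m=1$ there is a safe play along every path of length
$m$. The \emph{early} strategy always picks the smallest
$t_{k+1}\in\Ga_{\ga_k}(t_k)$ satisfying (\ref{safe}), and the \emph{late}
strategy picks the largest. These choices do not depend on
$\ga_{k+1},\ldots,\ga_m$.

\begin{lemma}[Crossing plays]\label{L:cross}
\leavevmode
\begin{enumerate}
\item If $t\leq t'$, $s\in\Ga_i(t)$, $s'\in\Ga_i(t')$ and $s'\leq s$, then
$s'\in\Ga_i(t)$ and $s\in\Ga_i(t')$.
\item Let $V_m(i,t)=1$ and fix a path of length $m$ from $i$. The early play
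from $(i,t)$ minimizes $t_m$ among safe plays with $t_0\geq t$. The late play
maximizes $t_m$ among safe plays with $t_0\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), we have $s'\leq s\leq t\leq t'$ and there is no death in $[s',t']$.
For (ii), consider the first step at which a safe play passes the early or
late play. By (i), its move was available to that strategy too, which
contradicts the extremality of the strategy's choice.
\end{proof}

A \emph{hole} of a solution $X$ for $\beta$ is a position where
$\ov X^\beta=1$ and $X=0$.

\begin{lemma}[Barriers]\label{L:bar}
Let $(j,h)$ be a hole of $X$, let $m\geq1$, and assume that (\ref{rec}) holds
at all positions that can be reached from $(j,h)$ in fewer than $m$ steps. Fix
either the early or the late strategy. Then there is a path $\ga$ of length
$m$ from $j$ such that the resulting play $(h_0,\ldots,h_m)$ from $(j,h)$ has
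the following property. For every $X$-play $(t_0,\ldots,t_m)$ along $\ga$,
\[
t_0\leq h\ \text{ implies }\ t_m<h_m,\qquad
t_0\geq h\ \text{ implies }\ t_m>h_m.
\]
\end{lemma}

\begin{proof}
Suppose that $X(\ga_k,h_k)=0$ and that the strategy picks $h_{k+1}$. By
(\ref{rec}), some parent of $\ga_k$ is empty at time $h_{k+1}$, and we let
$\ga_{k+1}$ be such a parent. This defines $\ga$.

For an $X$-play along $\ga$, (\ref{rec}) and $X(\ga_k,h_k)=0$ give
$t_{k+1}\notin\Ga_{\ga_k}(h_k)$. By Lemma~\ref{L:cross}~(i), therefore,
$t_k\leq h_k$ implies $t_{k+1}<h_{k+1}$, and $t_k\geq h_k$ implies
$t_{k+1}>h_{k+1}$.
\end{proof}

\subsection{Asymptotic speeds}\label{S:speed}

The \emph{death chain} from time $t$ along a path $\ga$ is defined by
$s_0:=t$ and by letting $s_{k+1}$ be the last death at $\ga_k$ up to time
$s_k$. The \emph{birth chain} is defined in the same way with births. Both are
nondecreasing in $t$. By induction, a play with $t_0\geq t$ stays at or above
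the death chain, and a play with $t_0\leq t$ stays at or below the birth
chain. Along a fixed path, the increments of either chain are i.i.d.\
exponential variables. Chernoff's bound and a union bound over paths give
constants $0<c_0<C_0$, depending on $\beta$, such that for each starting
position and $m\geq1$,
\begin{equation}\label{chain}
\P\left[\begin{array}{l}
\text{all birth chains of length $m$ have duration}\geq c_0m,\\
\text{all death chains of length $m$ have duration}\leq C_0m
\end{array}\right]\geq1-2^{-m}.
\end{equation}

\begin{lemma}[Time change]\label{L:time}
For $\beta<\beta'$ there is a $c>1$ such that the following holds for all
$\lambda\in[1/c,c]$. The births and deaths for $\beta$, with all times
multiplied by $\lambda$, can be coupled with those for $\beta'$ so that the
latter system has more births and fewer deaths. In particular,
$\mu P^\beta_t\leq\mu P^{\beta'}_{\lambda t}$ for all $\mu$ and $t$.
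\end{lemma}

\begin{proof}
Choose $c>1$ with $c\beta\leq\beta'$ and $1-\beta\geq c(1-\beta')$. The
rescaled rates then satisfy $\beta/\lambda\leq\beta'$ and
$(1-\beta)/\lambda\geq1-\beta'$.
\end{proof}

Assume that $\ov\nu_\beta\neq\delta_0$. By ergodicity in time, each site is
then occupied in $\ov X^\beta$ at arbitrarily early and late times. For a
position $z=(i,t)$ and a path $\ga$ of length $m$ from $i$, we can thus define
\begin{align*}
Y_\ga&:=\max\{t-t_m:\text{safe plays along $\ga$ with }t_0\geq t\},\\
y_\ga&:=\min\{t-t_m:\text{safe plays along $\ga$ with }t_0\leq t\}.
\end{align*}
For $\sig\in\R$, put
\[
L^\beta_m(z,\sig):=\min_\ga\big(Y_\ga-\sig\lga\big),\qquad
M^\beta_m(z,\sig):=\max_\ga\big(y_\ga-\sig\lga\big).
\]

\begin{proposition}[Separation of speeds]\label{P:speed}
Let $\ov\nu_\beta\neq\delta_0$. There are functions
$\La_\beta,\Theta_\beta:\R\to\R$ such that for each $z$, almost surely and
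locally uniformly in $\sig$,
\[
L^\beta_m(z,\sig)/m\to\La_\beta(\sig),\qquad
M^\beta_m(z,\sig)/m\to\Theta_\beta(\sig).
\]
For each $\beta'>\beta$ there are $u>0$ and $\eta\in(0,1]$ such that for all
$\sig\in\R$,
\begin{equation}\label{gap}
\max\{\Theta_\beta(\sig),\La_{\beta'}(\sig)\}\geq u+3\eta,\qquad
\min\{\La_\beta(\sig),\Theta_{\beta'}(\sig)\}\leq u-3\eta.
\end{equation}
\end{proposition}

\begin{proof}
Let $z$ be the origin of space-time, fix $\sig$, and call $j_1+j_2$ the level
of a site $j$. Let $z_m=(\ga_m,t_m)$ be the final position that realizes
$L_m(z)$, with ties broken by a fixed rule. Consider a safe play of length
$m+n$ with $t_0\geq0$ along an extension of the minimizing path. Its first $m$
steps form a safe play, so it reaches $\ga_m$ at a time $\geq t_m$. Its
remaining steps form a safe play of length $n$. Hence
\[
L_{m+n}(z)\leq L_m(z)+L_n(z_m).
\]
The position $z_m$ depends only on the events at levels below $m$. It follows
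that $(L_n(z_m))_{n\geq0}$ is independent of these events and distributed as
$(L_n(z))_{n\geq0}$. In particular, $(L_k(z_{jk}))_{j\geq0}$ is i.i.d.\ for
each $k$. Moreover $\E[L_1(z)^+]<\infty$ by comparison with the death chain.
Theorem~\ref{T:sub}, applied to the array $L_{n-m}(z_m)$, shows that $L_m/m$
converges a.s.\ to a constant. The same argument applies to $-M_m$.

There are safe plays of all lengths from any position occupied in
$\ov X^\beta$. Applying (\ref{chain}) and the Borel--Cantelli lemma at all
integer times, we find that a.s., uniformly in $\ga$,
\begin{equation}\label{lin}
c_0m-O(1)\leq Y_\ga,\,y_\ga\leq C_0m+O(1).
\end{equation}
So the limits are finite, and positive at $\sig=0$. The convergence is locally
uniform because $L_m/m$ and $M_m/m$ are $1$-Lipschitz in $\sig$. The function
$\La_\beta$ is concave, $\Theta_\beta$ is convex, and both are even by the
symmetry that exchanges $e_1$ and $e_2$. Thus $\La_\beta$ is nonincreasing in
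$|\sig|$ and $\Theta_\beta$ is nondecreasing in $|\sig|$.

Adding births and removing deaths creates more safe plays, so it increases
$Y_\ga$ and decreases $y_\ga$. Multiplying all times by $\lambda$ multiplies
both by $\lambda$. Lemma~\ref{L:time} with $\lambda=c$ and $\lambda=1/c$,
combined with the lower bound in (\ref{lin}), gives
\[
\La_{\beta'}\geq\La_\beta+(c-1)c_0,\qquad
\Theta_{\beta'}\leq\Theta_\beta-(1-1/c)c_0.
\]
Choose $\eta\in(0,1]$ with $6\eta\leq(1-1/c)c_0$. If $|\sig|\leq|\sig'|$, then
$\La_{\beta'}(\sig)\geq\La_\beta(\sig')+6\eta$. If $|\sig|\geq|\sig'|$, then
$\Theta_\beta(\sig)\geq\Theta_{\beta'}(\sig')+6\eta$. Therefore
\[
\inf_\sig\max\{\Theta_\beta(\sig),\La_{\beta'}(\sig)\}\geq
\sup_{\sig'}\min\{\La_\beta(\sig'),\Theta_{\beta'}(\sig')\}+6\eta.
\]
The supremum is positive, and we let $u$ exceed it by $3\eta$.
\end{proof}

\subsection{Steering}\label{S:steer}

In this section we fix $\beta_0<\beta<\beta'$ with
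$\ov\nu_{\beta_0}\neq\delta_0$, and solutions $Z\leq X'$ for $\beta_0$ and
$\beta'$. Let $u,\eta$ be as in (\ref{gap}), let $C_0$ be the constant in
(\ref{chain}) for $\beta'$, and put
\[
C:=u+C_0+1,\qquad\kappa:=\frac{\eta}{32C},\qquad
m_n:=\Big\lfloor\frac{\kappa^2n}{2C^2}\Big\rfloor,\qquad
r_n:=\Big\lfloor\frac{\kappa m_n}{4C}\Big\rfloor.
\]
For $z=(i,t)$, define its \emph{depth} $n(z)$ and its \emph{offset}
$w(z)\in\R^2$ by
\[
n(z):=-i_1-i_2,\qquad w(z):=\big(i_1-i_2,\ t-u\,n(z)\big).
\]
With $|\cdot|$ the Euclidean norm, we consider the cone
\[
\Ci:=\{z:n(z)\geq1,\ |w(z)|\leq\kappa\,n(z)\}.
\]
Let $Q_n$ be the set of positions in $[-4Cn,4Cn]^3$. An \emph{$r$-box} is a
set of positions of the form $(i+[0,r]^2)\times[t,t+r]$.

A position $z$ is \emph{$N_0$-regular} if for all $m\geq N_0$ and
$|\sig|\leq4C$, the quantities $L_m(z,\sig)/m$ and $M_m(z,\sig)/m$ are within
$\eta$ of their limits, both for $\beta$ and for $\beta'$. By
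Proposition~\ref{P:speed} and Fubini's theorem, a.s.\ almost every position is
$N_0$-regular for some $N_0$. Given $N_0$, we say that \emph{scale $n$ is
good} if $m_n\geq N_0$, $r_n\geq1$, and
\begin{itemize}
\item[(R1)] every $r_n$-box in $Q_n$ contains an $N_0$-regular hole of $X'$;
\item[(R2)] for $k\in\{2r_n,m_n\}$, every death chain for $\beta'$ of length
$k$ that starts in $Q_n$ has duration at most $Ck$.
\end{itemize}
Almost surely (R2) holds for all large $n$. This follows from (\ref{chain})
and the Borel--Cantelli lemma, after rounding starting times down to integers.

\begin{proposition}[Steering]\label{P:steer}
Assume that scale $n$ is good and that $Z,X'$ are indexed by $\R$, or by
$[T,\infty)$ with $T<-5Cn$. If $Z$ occupies a position of depth $n$ in $\Ci$,
then it occupies a position of smaller depth in $\Ci$.
\end{proposition}

\begin{proof}
Write $m=m_n$ and $r=r_n$. A play for $\beta_0$ or $\beta$ is also a play for
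$\beta'$. By (R2), plays of length at most $m$ from $Q_n$ only use (\ref{rec})
at positions preceded by a death after time $T$, where it is valid. Backward
induction along such plays shows that the $Z$-plays among them are safe for
$\beta$. They are also $X'$-plays, since $Z\leq X'$.

Let $z=(i,t)\in\Ci$ have depth $n$ and $Z(z)=1$. Write $w=w(z)=|w|v$ with $v$
a unit vector.

\emph{Step 1: moving next to a hole.} By (R1), there is a regular hole $(j,h)$
with $j\in i+[0,r]^2$ and
\[
h\in[t,t+r]\ \text{ if }v_2\geq0,\qquad
h\in[t-2Cr-r,\,t-2Cr]\ \text{ if }v_2<0.
\]
A $Z$-play of at most $2r$ steps leads from $z$ to an occupied position
$(j,t_0)$, and $t-2Cr\leq t_0\leq t$ by (R2). Thus $t_0\leq h$ if $v_2\geq0$,
and $t_0\geq h$ if $v_2<0$. In both cases $|t_0-h|\leq3Cr\leq\eta m$. This
play changes the offset by a vector of length at most $4Cr\leq\kappa m$.

\emph{Step 2: choosing a path.} A $Z$-play $(t_0,\ldots,t_m)$ along a path
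$\ga$ from $j$ changes the offset by
\[
\Delta=\big(\lga,\ um-(t_0-t_m)\big).
\]
By (R2), $|\Delta_2|\leq Cm$ and $|\Delta|\leq2Cm$. We claim that $\ga$ can be
chosen so that
\begin{equation}\label{push}
v\cdot\Delta\leq-8\kappa m.
\end{equation}
If $|v_2|\leq1/(4C)$, then $|v_1|\geq3/4$, and one of the two straight paths
gives $v\cdot\Delta\leq-3m/4+m/4\leq-8\kappa m$. Otherwise $\sig:=v_1/v_2$
satisfies $|\sig|\leq4C$, and
\begin{equation}\label{dot}
v\cdot\Delta=-v_2\big(t_0-t_m-\sig\lga-um\big).
\end{equation}

Let $v_2>0$, so that $t_0\leq h$. By (\ref{gap}), one of two cases occurs. If
$\Theta_\beta(\sig)\geq u+3\eta$, take the maximizing path in
$M^\beta_m((j,h),\sig)$. As our play is safe for $\beta$,
\[
h-t_m-\sig\lga\geq M^\beta_m((j,h),\sig)\geq(u+2\eta)m.
\]
If $\La_{\beta'}(\sig)\geq u+3\eta$, take the path given by Lemma~\ref{L:bar}
for $X'$ and the early strategy. By that lemma and Lemma~\ref{L:cross}~(ii),
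\[
h-t_m-\sig\lga>h-h_m-\sig\lga\geq L^{\beta'}_m((j,h),\sig)\geq(u+2\eta)m.
\]
In either case the bracket in (\ref{dot}) is at least $\eta m$.

Let $v_2<0$, so that $t_0\geq h$. If $\La_\beta(\sig)\leq u-3\eta$, take the
minimizing path in $L^\beta_m((j,h),\sig)$. Otherwise
$\Theta_{\beta'}(\sig)\leq u-3\eta$, and we take the path given by
Lemma~\ref{L:bar} for the late strategy. Then $h-t_m-\sig\lga$ is at most
$L^\beta_m((j,h),\sig)$, respectively $M^{\beta'}_m((j,h),\sig)$, and hence at
most $(u-2\eta)m$. So the bracket in (\ref{dot}) is at most $-\eta m$.

Since $|v_2|\eta\geq\eta/(4C)=8\kappa$, this proves (\ref{push}).

\emph{Step 3: staying in the cone.} The two plays lead to an occupied position
$z'$ with $n-2m\leq n(z')<n$. The total change $\Delta'$ of the offset
satisfies $|\Delta'|\leq3Cm$ and $v\cdot\Delta'\leq-7\kappa m$. Hence
\[
|w(z')|^2\leq|w|^2-14\kappa m|w|+9C^2m^2.
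\]
The right-hand side is convex in $|w|\in[0,\kappa n]$. Since
$2C^2m\leq\kappa^2n$, it is at most $\kappa^2n^2/4$ at $|w|=0$ and at most
$\kappa^2(n^2-4mn)$ at $|w|=\kappa n$. Both bounds are at most
$\kappa^2(n-2m)^2$, so $z'\in\Ci$.
\end{proof}

Let $\Ci_K$ be the bounded set of positions in $\Ci$ of depth less than $K$.
Let $S_K$ be the event that all of the finitely many births for $\beta$ in the
sets $\Ga_i(t)$, $(i,t)\in\Ci_K$, are deaths for $\beta_0$. Given the births
and deaths for $\beta$ and $\beta'$, each birth for $\beta$ is independently a
death for $\beta_0$ with probability $1-\beta_0/\beta$. So $S_K$ has positive
conditional probability. On $S_K$, formula (\ref{rec}) gives $Z=0$ on $\Ci_K$.
By induction on the depth, Proposition~\ref{P:steer} yields
\begin{equation}\label{grow}
\begin{array}{c}
\text{if $S_K$ occurs and all scales $K,\ldots,N$ are good,}\\
\text{then $Z=0$ on $\Ci$ up to depth $N$.}
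\end{array}
\end{equation}
For solutions on $[T,\infty)$ we assume here that $T<-5CN$, so that by (R2),
formula (\ref{rec}) is valid on $\Ci_K$.

\subsection{Stationary couplings}\label{S:stat}

\begin{proof}[Proof of Theorem~\ref{T:dich}]
We may assume that $\ov\nu_{\beta_0}\neq\delta_0$. Choose
$\beta\in(\beta_0,\beta')$. Let $\Fi$ be generated by $X'$ and by the births
and deaths for $\beta$ and $\beta'$. Given $\Fi$, each birth for $\beta$ is
still independently a death for $\beta_0$ with probability $1-\beta_0/\beta$.
Indeed, this holds when everything is restricted to times after $T$, because
$X'$ is then a function of $X'_T$ and of the births and deaths for $\beta'$.
Now let $T\to-\infty$.

Let $R(N_0,K,q)\in\Fi$ be the event that all scales $n\geq K$ are good and
$\P[S_K\,|\,\Fi]\geq q$. If $X'\not\equiv\ov X^{\beta'}$, then by
right-continuity the holes have positive measure. So do the $N_0$-regular
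holes, for some $N_0$. By Theorem~\ref{T:erg} they have positive density, and
(R1) holds for all large $n$. Thus, up to a null set, the event
$\{X'\not\equiv\ov X^{\beta'}\}$ is covered by the countably many events
$R(N_0,K,q)$ with rational $q>0$.

Fix such an event $R$, and consider its translates by multiples of
$(2K+1)e_1$. By Poincar\'e recurrence, a.s.\ on $R$ infinitely many of them
occur. The corresponding translates of $S_K$ involve disjoint sets of sites,
so they are conditionally independent given $\Fi$. Hence a.s.\ on $R$, some
translate of $R\cap S_K$ occurs. By (\ref{grow}), $Z$ vanishes on a translate
of $\Ci$. There is a box $B\subset\R^3$ with nonempty interior such that this
translate contains all positions in $nB$ for large $n$. By
Theorem~\ref{T:erg}, the set $\{Z=1\}$ has density zero and thus measure zero.
Right-continuity gives $Z\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:inv}]
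Start the processes for $\beta$ and $\beta'$ in the same state, with law
$\nu$. A limit point of the time averages of their joint law defines a
stationary coupling. Since $\nu P^{\beta'}_t\geq\nu$ if $\beta'>\beta$, and
$\nu P^{\beta'}_t\leq\nu$ if $\beta'<\beta$, the laws $\nu P^{\beta'}_t$ are
monotone in $t$ and have a limit $\nu'$. The marginals of the coupling are
$\nu$ and $\nu'$. In case~(i), the lower process is a.s.\ nonzero, so
$\nu'=\ov\nu_{\beta'}$ by Theorem~\ref{T:dich}. In case~(ii), the upper
process is a.s.\ different from $\ov X^\beta$, so $\nu'=\delta_0$.
\end{proof}

\begin{lemma}[Left-continuity]\label{L:left}
If $\beta>\beta_{\rm c}$, then $\ov\nu_{\beta_0}\Rightarrow\ov\nu_\beta$ as
$\beta_0\uparrow\beta$.
\end{lemma}

\begin{proof}
The limit $\nu$ is invariant for $\beta$. It is ergodic, being the law of
$\sup_{\beta_0<\beta}\ov X^{\beta_0}_0$. If $\nu\neq\ov\nu_\beta$, the two
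laws are singular, and Theorem~\ref{T:inv} gives
$\nu P^{\beta_0}_t\Rightarrow\delta_0$ for $\beta_0<\beta$. For
$\beta_0>\beta_{\rm c}$, this contradicts $\nu\geq\ov\nu_{\beta_0}$.
\end{proof}

\begin{lemma}[Sandwich]\label{L:sand}
Let $\beta_-<\beta<\beta_+$, let $\mu_n$ be homogeneous, let $t_n\to\infty$,
and assume that $\mu_nP^{\beta_\pm}_{t_n}\Rightarrow\nu_\pm$. Then
$\nu_-\leq\pi\leq\nu_+$ for some $\pi\in\Mi_\beta$.
\end{lemma}

\begin{proof}
Pick $\beta_0\in(\beta_-,\beta)$, and let $c>1$ satisfy Lemma~\ref{L:time} for
both pairs $\beta_-<\beta_0$ and $\beta<\beta_+$. Start the processes for
$\beta_0$ and $\beta$ in the same state with law $\mu_n$, and average their
joint law over the times in $[t_n,ct_n]$. The lengths of these intervals tend
to infinity, so a limit point defines a stationary coupling $(Z,X')$. By
Lemma~\ref{L:time}, the law of $Z_0$ is $\geq\nu_-$ and that of $X'_0$ is
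$\leq\nu_+$. With $A:=\{Z\not\equiv0\}$, Theorem~\ref{T:dich} gives
\[
Z_0\leq1_A\ov X^\beta_0\leq X'_0.
\]
The event $A$ is translation invariant and $\ov\nu_\beta$ is ergodic, so $A$
is independent of $\ov X^\beta_0$. The law of the middle term therefore lies
in $\Mi_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:hom}]
The probability under $\mu_nP^\beta_{t_n}$ that a given finite set is fully
occupied is nondecreasing in $\beta$. By Helly's theorem and a diagonal
argument, there is a subsequence along which
\begin{equation}\label{helly}
\mu_nP^\beta_{t_n}\Rightarrow\nu_\beta\qquad\text{for every }\beta\in(0,1).
\end{equation}
The map $\beta\mapsto\nu_\beta$ is monotone, so it is continuous outside a
countable set. At a continuity point, let $\beta_\pm\to\beta$ in
Lemma~\ref{L:sand}. As $\Mi_\beta$ is closed, $\nu_\beta\in\Mi_\beta$. If
(\ref{unif}) failed along sequences $\mu_n,t_n$, then this and bounded
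convergence would give a contradiction.
\end{proof}

\subsection{An extinction criterion}\label{S:ext}

At time $t$, correlations may extend over distances of order $t$, so a low
density does not by itself allow a block argument. Steering provides empty
regions of the required size.

\begin{proposition}[Low density implies extinction]\label{P:ext}
If $\pi_pP^{\beta_1}_{t_k}\Rightarrow\delta_0$ along some sequence
$t_k\to\infty$, then $\pi_pP^{\beta_0}_t\Rightarrow\delta_0$ as $t\to\infty$
for every $\beta_0<\beta_1$.
\end{proposition}

\begin{proof}
We may assume that $\ov\nu_{\beta_0}\neq\delta_0$. Choose
$\beta_0<\beta<\beta'<\beta_1$, and start $Z$ and $X'$ at time $0$ in the same
state, with law $\pi_p$. By Lemma~\ref{L:time} there is a $c>1$ such that
\[
\rho_k:=\sup_{t_k\leq t\leq ct_k}\P[X'(0,t)=1]\to0.
\]
Let $I_k$ be the middle third of $[t_k,ct_k]$ and put
$N_k:=\lfloor(c-1)t_k/(16C)\rfloor$, so that $5CN_k<|I_k|$.

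\emph{Step 1: a large empty square.} Choose $N_0$ so that the set $A$ of
$N_0$-regular positions occupied in $\ov X^{\beta'}$ has positive density.
This density is deterministic, since $A$ is a function of the marked events.
By Theorem~\ref{T:erg}, there is an $\alpha>0$ such that a.s., for all large
$n$,
\begin{equation}\label{dense}
\begin{array}{c}
m_n\geq N_0,\ r_n\geq1,\ \text{(R2) holds, and}\\
\text{every $r_n$-box in $Q_n$ meets $A$ in measure}>\alpha|Q_n|.
\end{array}
\end{equation}
Call the origin a \emph{$K$-seed} if $S_K$ occurs and (\ref{dense}) holds for
all $n\geq K$. Define this for other positions by translation. Condition
(\ref{dense}) involves only the births and deaths for $\beta$ and $\beta'$, so
for some $K$ the origin is a $K$-seed with positive probability. By spatial
ergodicity, for each $\zeta>0$ there is a $J$ such that at any fixed time $s$,
with probability at least $1-\zeta$ there is a $K$-seed $(j,s)$ with
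$|j|\leq J$.

Call a position $z$ \emph{sparse} if for all $1\leq n\leq N_k$, the set
$\{X'=1\}$ meets $z+Q_n$ in measure at most $\alpha|Q_n|$. Apply the
Hardy--Littlewood maximal inequality to the occupied set in
$[-\ell,\ell]^2\times[t_k,ct_k]$, take expectations, and let $\ell\to\infty$.
By homogeneity,
\[
\int_{I_k}\P[(0,s)\text{ is not sparse}]\,{\rm d}s
\leq{\rm const}\cdot\alpha^{-1}\rho_k|I_k|.
\]
So there are $s_k\in I_k$ such that $(0,s_k)$ is sparse with probability
tending to one. With probability at least $1-\zeta-o(1)$, there is then a
sparse $K$-seed $(j,s_k)$ with $|j|\leq J$. Seen from that position, all
scales $K,\ldots,N_k$ are good, since $X'$ cannot occupy all of $A$ in any
$r_n$-box. By (\ref{grow}), $Z$ vanishes on the translated cone up to depth
$N_k$.

Put $T_k:=s_k+uN_k/2$. For large $k$, the section of this truncated cone at
time $T_k$ contains the square of side $\kappa'N_k$ centred at
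$-(N_k/4,N_k/4)$, where $\kappa'>0$ does not depend on $\zeta$. So $Z_{T_k}$
vanishes on this square with probability tending to one. Since $T_k/N_k$ is
bounded, homogeneity and a union bound give the same for a square of side
$\ell_k:=\lceil10T_k\rceil$.

\emph{Step 2: percolation.} Call $x\in\Z^2$ \emph{open} if the square
$\ell_kx+[0,\ell_k)^2$ is empty at time $T_k$ in the modification of $Z$ in
which all sites outside $\ell_kx+[0,2\ell_k)^2$ are kept occupied. This
modification dominates $Z$. It agrees with $Z$ on the smaller square unless
some path from that square carries $\ell_k$ events, at successive sites and
decreasing times in $[0,T_k]$. The probability of this is at most
$\ell_k^2(2T_k)^{\ell_k}/\ell_k!$, which tends to zero.

Since $\pi_p$ is a product law, the open sites form a $1$-dependent field, and
its density tends to one. For a sufficiently large $k$, it dominates
supercritical oriented percolation \cite{LSS97}. Almost surely, there is then
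an infinite path of sites that are empty at time $T_k$, starting at some
$j\geq0$.

This path stays empty, since a particle on it would require infinitely many
earlier births along it in a bounded time interval. A site with a permanently
empty parent becomes permanently empty at its next death. Applying this along
a path from $0$ to $j$, starting at the far end, we get $Z_t(0)\to0$ a.s.
\end{proof}

\subsection{A zero-one law}\label{S:sharp}

\begin{proposition}[Sharp threshold]\label{P:sharp}
Let $p\in(0,1)$, and assume (\ref{helly}) with $\mu_n=\pi_p$ and
$t_n\to\infty$. If $\beta_1<\beta_2$ and $\nu_{\beta_2}(\{\underline0\})>0$,
then $\nu_{\beta_1}=\delta_0$.
\end{proposition}

\begin{proof}
Put $q(\beta):=1-\nu_\beta(\{\underline0\})$, and suppose that
$0<q(\beta_1)\leq q(\beta_2)<1$. Let $F_\ell$ be the indicator that
$[-\ell,\ell]^2$ contains a particle at time $t_n$. Then
$\lim_\ell\lim_n\E_\beta F_\ell=q(\beta)$. So if $\ell_n\to\infty$ slowly
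enough,
\begin{equation}\label{slow}
\int_{\beta_1}^{\beta_2}\Big(\big|\E_\beta F_{\ell_n}-q(\beta)\big|
+\big|\E_\beta F_{3\ell_n}-q(\beta)\big|\Big)\,{\rm d}\beta\to0.
\end{equation}

We discretize time with a step $\xi=\xi_n$ that divides $t_n$. For each site
$i$ and $s\in\{\xi,2\xi,\ldots,t_n\}$, an independent variable $\omega(i,s)$
is a birth with probability $\xi\beta$, a death with probability
$\xi(1-\beta)$, and idle otherwise. Maps belonging to the same time are
applied simultaneously, which is the same as applying them in order of
increasing $i_1+i_2$. For fixed $n$ this converges to the original process as
$\xi\to0$, so we can choose $\xi_n\to0$ such that (\ref{slow}) remains true.

Now $f:=F_{2\ell_n}$ is a function of finitely many variables $\omega(i,s)$
and initial states $X_0(i)$. It is increasing for the order
death $<$ idle $<$ birth. The integral of $\partial_\beta\E_\beta f\geq0$ is
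at most one. By (\ref{slow}) and Markov's inequality, we can choose
$\beta=\beta(n)\in[\beta_1,\beta_2]$ such that, for large $n$,
\begin{equation}\label{three}
\partial_\beta\E f\leq\frac{2}{\beta_2-\beta_1},\qquad
{\rm Var}(f)\geq{\rm const}>0,\qquad
\E[F_{3\ell_n}-F_{\ell_n}]\to0.
\end{equation}

\emph{Step 1: the total influence is bounded.} Influences are defined before
Theorem~\ref{T:bou}. Call $(i,s)$ \emph{pivotal} if a birth and a death there
give different values of $f$, and let $g(i,s)$ be the probability of this.
Russo's formula says that $\partial_\beta\E f=\xi\sum g(i,s)$. The influence
of $\omega(i,s)$ is at most $\xi g(i,s)$.

To treat $X_0(i)$, let $W_i$ be the set of $(j,s)$ with
$j\in\{i,i-e_1,i-e_2\}$ and $s\leq1$. Obtain $\omega^*$ from $\omega$ by
making all births in $W_i$ idle. Write $f^1,f^0$ for $f$ with $X_0(i)$ set to
$1$ or $0$. Since $f^0(\omega^*)\leq f^0(\omega)$, the influence of $X_0(i)$
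is at most
\[
\P[f^1(\omega)>f^0(\omega)]\leq\P[f^1(\omega)>f^1(\omega^*)]
+\P[f^1(\omega^*)>f^0(\omega^*)].
\]
Set $X_0(i)=1$ and pass from $\omega$ to $\omega^*$ one coordinate at a time.
All the laws that arise have density at most $D:=p^{-1}(1-\xi)^{-3/\xi}$ with
respect to the original one. So the first term on the right is at most
$D\xi\sum_{W_i}g$.

On the event in the second term, no map reads the state of $i$ up to time $1$,
and $i$ can have no death up to time $1$. With $X_0(i)=1$, every $(i,s)$ with
$s\leq1$ is then pivotal in $\omega^*$, because a death there has the same
effect as setting $X_0(i)=0$. Averaging over these $s$ bounds the second term
by $2D\xi\sum_{W_i}g$. Each coordinate lies in at most three sets $W_i$, and
$D$ is bounded. By (\ref{three}), the total influence of $f$ is bounded in
$n$.

\emph{Step 2: a local event correlated with $f$.} By Theorem~\ref{T:bou},
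there are $k$ and $\tau>0$, independent of $n$, such that prescribing suitable
values for at most $k$ variables changes $\E f$ by at least $\tau$. Dropping
the prescriptions ``idle'' costs at most $k\xi$. What remains are some initial
states, and births or deaths at points $(i_l,s_l)$, which we number in the
order in which they are applied.

For small $h>0$, the intervals
\[
J_l:=(1-h/t_n)s_l+\big((l-1)h/k,\ lh/k\big]
\]
are disjoint, increasing in $l$, contained in $(0,t_n]$, and within distance
$h$ of $s_l$. Let $A$ be the event that the prescribed initial states occur
and that, for each $l$, site $i_l$ has exactly one event in $J_l$, of the
prescribed type. For large $n$, we have $\P[A]\geq a$ with $a>0$ independent
of $n$.

Construct the law given the prescription and the law given $A$ from one
unconditioned sample, by overwriting the relevant coordinates. With
probability $1-O(kh)$, this sample has, for every $l$, no event at $i_l$ or
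its four neighbours within time $h$ of $s_l$. In that case the two
configurations list the same maps, and any two maps at equal or neighbouring
sites come in the same order. All other pairs of maps commute, so $f$ takes
the same value on both. Fixing $h$ small enough, we obtain
\[
|{\rm Cov}(f,1_A)|\geq a\tau/2\qquad\text{for large }n.
\]

\emph{Step 3: too many such events.} Fix $M$, and let $A_j$, $j\in[0,M)^2$, be
the spatial translates of $A$. For large $n$, the corresponding translates of
$f$ lie between $F_{\ell_n}$ and $F_{3\ell_n}$. By (\ref{three}),
${\rm Cov}(f,1_{A_j})={\rm Cov}(f,1_A)+o(1)$. Since $A$ involves at most $k$
sites, each $A_j$ is independent of all but at most $k^2$ of the translates.
So $\sum_j1_{A_j}$ has variance at most $k^2M^2$, and the Cauchy--Schwarz
inequality gives
\[
M^2\big(a\tau/2-o(1)\big)\leq kM.
\]
This is false for $M>2k/(a\tau)$ and large $n$.
\end{proof}

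\begin{proof}[Proof of Theorem~\ref{T:prod}]
Put $\beta_*:=\sup\{\beta:\pi_pP^\beta_t\Rightarrow\delta_0\}$. By
monotonicity, $\beta_*\geq\beta_{\rm c}$ and the claim for $\beta<\beta_*$
holds.

Let $\beta>\beta_*$. Every sequence of times tending to infinity has a
subsequence that satisfies (\ref{helly}) with $\mu_n=\pi_p$, so it suffices to
show that $\nu_\beta=\ov\nu_\beta$. Suppose not. Since
$\nu_\beta\leq\ov\nu_\beta$, Lemma~\ref{L:left} provides a
$\beta_3\in(\beta_*,\beta)$ with $\ov\nu_{\beta_3}\not\leq\nu_\beta$. Choose
$\beta_*<\beta_0<\beta_1<\beta_2<\beta_3$. By Lemma~\ref{L:sand},
\[
\nu_{\beta_2}\leq(1-a)\delta_0+a\ov\nu_{\beta_3}\leq\nu_\beta
\]
for some $a$, and necessarily $a<1$. Hence $\nu_{\beta_2}(\{\underline0\})>0$.
Proposition~\ref{P:sharp} gives $\nu_{\beta_1}=\delta_0$, and then
Proposition~\ref{P:ext} gives $\pi_pP^{\beta_0}_t\Rightarrow\delta_0$. This
contradicts $\beta_0>\beta_*$.
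\end{proof}

\appendix

\section{Some general tools}

The first result is \cite[Thm~VI.2.6]{Lig85}.

\begin{theorem}[Subadditive ergodic theorem]\label{T:sub}
Let $(L_{m,n})_{0\leq m\leq n}$ be random variables with $L_{0,0}=0$,
$L_{0,n}\leq L_{0,m}+L_{m,n}$ and $\E[L_{0,1}^+]<\infty$. Assume that
$(L_{jk,(j+1)k})_{j\geq0}$ is stationary and ergodic for each $k\geq1$, and
that the law of $(L_{m,m+n})_{n\geq0}$ does not depend on $m$. Then
$L_{0,n}/n$ converges a.s.\ to a constant in $[-\infty,\infty)$.
\end{theorem}

The second is the multiparameter ergodic theorem for indicator functions; see
\cite[Chapter~6]{Kre85}.

\begin{theorem}[Density of stationary sets]\label{T:erg}
Let $A$ be a measurable random subset of $\Z^2\times\R$ with a shift invariant
law. There is a random variable $\rho$, the density of $A$, such that a.s.,
for every axis-parallel box $B\subset\R^3$ with nonempty interior, the
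fraction of the positions in $nB$ that belong to $A$ tends to $\rho$. Almost
surely on $\{\rho=0\}$, the set $A$ has measure zero.
\end{theorem}

We use this together with the following remark. Since $r_n/n$ has a positive
limit, there are finitely many boxes $B$ such that for large $n$, every
$r_n$-box in $Q_n$ contains the positions of one of the sets $nB$.

For a function $f$ of independent random variables, the \emph{influence} of a
variable is the expected conditional variance of $f$ given all the others. The
\emph{total influence} is the sum of the influences. The last result is due to
Bourgain \cite{Bou99}; see \cite[Section~10.5]{OD14}.\footnote{The statement
in \cite{OD14} has identically distributed variables and variance at least
$0.01$. For the first point, embed each variable in the product of all the
marginal spaces. For the second, assume $\E f\leq1/2$ by symmetry, and apply
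the statement to the maximum of $N=\lceil1/(2\E f)\rceil$ independent copies
of $f$, whose mean lies in $[1/3,3/4]$. A conditioning that changes this mean
by $\tau$ changes the mean of one copy by at least $\tau/N$.}

\begin{theorem}[Bourgain's theorem]\label{T:bou}
For all $K,v>0$ there are $k$ and $\tau>0$ such that the following holds. Let
$f$ be a $\{0,1\}$-valued function of finitely many independent variables with
finite ranges. If $f$ has variance at least $v$ and total influence at most
$K$, then conditioning on suitable values of at most $k$ variables changes
$\E f$ by at least $\tau$ in absolute value.
\end{theorem}

\begin{thebibliography}{HMM19}

\bibitem[BG94]{BG94} C.~Bezuidenhout and L.~Gray. Critical attractive spin
systems. \emph{Ann.\ Probab.} 22 (1994), 1160--1194.

\bibitem[Bla56]{Bla56} D.~Blackwell. An analog of the minimax theorem for
vector payoffs. \emph{Pacific J.\ Math.} 6 (1956), 1--8.

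\bibitem[Bou99]{Bou99} J.~Bourgain. Appendix to E.~Friedgut, Sharp thresholds
of graph properties, and the $k$-SAT problem. \emph{J.\ Amer.\ Math.\ Soc.} 12
(1999), 1017--1054.

\bibitem[Dur80]{Dur80} R.~Durrett. On the growth of one dimensional contact
processes. \emph{Ann.\ Probab.} 8 (1980), 890--907.

\bibitem[Dur86]{Dur86} R.~Durrett. Some peculiar properties of a particle
system with sexual reproduction (a report on joint work with L.~Gray). In
\emph{Stochastic Spatial Processes}, Lecture Notes in Math.\ 1212, Springer,
1986.

\bibitem[Dur26]{Dur26} R.~Durrett. Continuous phase transitions in the
$k$-creation process without stirring in $d=1$. arXiv:2609.35320.

\bibitem[GZ23]{GZ23} G.~Garnier and B.~Ziliotto. Percolation games.
\emph{Math.\ Oper.\ Res.} 48 (2023).

\bibitem[Gra86]{Gra86} L.~Gray. Duality for general attractive spin systems
with applications in one dimension. \emph{Ann.\ Probab.} 14 (1986), 371--396.

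\bibitem[Gra99]{Gra99} L.~Gray. Toom's stability theorem in continuous time.
In \emph{Perplexing Problems in Probability}, Birkh\"auser, 1999.

\bibitem[HP00]{HP00} O.~H\"aggstr\"om and R.~Pemantle. Absence of mutual
unbounded growth for almost all parameter values in the two-type Richardson
model. \emph{Stochastic Process.\ Appl.} 90 (2000), 207--222.

\bibitem[Har76]{Har76} T.E.~Harris. On a class of set-valued Markov processes.
\emph{Ann.\ Probab.} 4 (1976), 175--194.

\bibitem[HT22]{HT22} I.~Hartarsky and F.L.~Toninelli. Kinetically constrained
models out of equilibrium. arXiv:2212.08437.

\bibitem[HMM19]{HMM19} A.E.~Holroyd, I.~Marcovici and J.B.~Martin. Percolation
games, probabilistic cellular automata, and the hard-core model.
\emph{Probab.\ Theory Related Fields} 174 (2019).

\bibitem[Kre85]{Kre85} U.~Krengel. \emph{Ergodic Theorems}. De Gruyter, 1985.

\bibitem[LS23]{LS23} J.N.~Latz and J.M.~Swart. Monotone duality of interacting
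particle systems. arXiv:2312.00595.

\bibitem[Lig85]{Lig85} T.M.~Liggett. \emph{Interacting Particle Systems}.
Springer, 1985.

\bibitem[LSS97]{LSS97} T.M.~Liggett, R.H.~Schonmann and A.M.~Stacey.
Domination by product measures. \emph{Ann.\ Probab.} 25 (1997), 71--95.

\bibitem[OD14]{OD14} R.~O'Donnell. \emph{Analysis of Boolean Functions}.
Cambridge University Press, 2014.

\bibitem[SS18]{SS18} A.~Sturm and J.M.~Swart. Pathwise duals of monotone and
additive Markov processes. \emph{J.\ Theoret.\ Probab.} 31 (2018), 932--983.
arXiv:1510.06284.

\bibitem[Too80]{Too80} A.L.~Toom. Stable and attractive trajectories in
multicomponent systems. In \emph{Multicomponent Random Systems}, Dekker, 1980.

\end{thebibliography}

\end{document}
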